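\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Channel Diversity needed for Interference Alignment\\ in Cellular and General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
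\maketitle

\begin{abstract}
We study vector space interference alignment in single-antenna networks with an arbitrary interference graph and $L$ generic channel states. Every user can approach $1/2$ degree of freedom as $L\to\infty$. We bound the gap to $1/2$ from above and below, for every graph and every $L$, in terms of the sizes and cycle ranks of the balls of the graph. When every user lies in a triangle, the bounds say, up to $\log\log L$ factors, that the gap is the reciprocal of the radius at which a ball first contains $\log L$ independent cycles. For networks laid out in $k$ dimensions we find the exact order of the gap. It is $(\log\log L/\log L)^{1/k}$ as soon as there are more than $\log_2L$ users. In particular, the diversity that a large hexagonal cellular array needs for a gap $\epsilon$ is $\exp(\Theta(\epsilon^{-2}\log(1/\epsilon)))$. We also show that a bounded-degree network needs diversity exponential in its number of users if and only if a constant fraction of the users form an expander that is far from bipartite. All converses hold for every coherence time.
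\end{abstract}

\begin{IEEEkeywords}
Interference alignment, cellular networks, interference graph, degrees of freedom, channel diversity, expanders.
\end{IEEEkeywords}

\section{Introduction}

The appeal of interference alignment \cite{MMK,CJ} lies in large networks. Cadambe and Jafar \cite{CJ} showed that on a time or frequency-varying channel, linear precoding can give every user nearly half of the signal space, however many users there are. Their scheme codes over a number of channel states that is exponential in the number of interfering links. Since coherence time and bandwidth limit the number $L$ of available states, one wants to know how much of the gain remains at a given $L$. We measure the loss by the relative gap $\epsilon$, so that each user obtains $(1-\epsilon)/2$ degrees of freedom.

Earlier converses address the fully connected $K$-user channel. Bresler and Tse \cite{BT} solved the case $K=3$, where $\epsilon$ is of order $1/L$. Li and \"Ozg\"ur \cite{LO} proved that for $K\ge4$,
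\[
\epsilon\ge\frac{1}{11\sqrt L},
\]
and that $\epsilon$ is at least of order $L^{-1/4}$ while $L$ is below about $2^{(K-2)(K-3)}$. They asked whether exponential diversity is a fundamental requirement, and what alignment can offer in practical systems.

Large wireless systems are far from fully connected. A receiver in a cellular array hears a few strong interferers, no matter how many cells there are. This suggests two opposite guesses. Each alignment constraint involves only a few users, so a diversity polynomial in $1/\epsilon$ might suffice. On the other hand, the constraints are chained across the whole array, so the diversity might have to be exponential in $K$. The bounds above are consistent with both.

In this paper we show that both guesses are wrong, and we treat all topologies at once. Let $N_G(r)$ count the independent cycles of links within a non-bipartite ball of radius $r$ in the interference graph $G$, and let $b_G(r)$ count the users in a ball of radius $r$, in both cases for the worst ball. We prove that for every $r$ with $N_G(r)\ge1$,
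\begin{equation}\label{eq:intro}
\frac{L^{-1/N_G(r)}}{200\,r}\;\le\;\epsilon\;\le\;\frac{11\ln b_G(r)}{r}+18\left(\frac{2r}{L}\right)^{1/N_G(r)}.
\end{equation}
The upper bound comes from cutting the network into clusters with about $\log L$ cycles and aligning inside each cluster. The lower bound applies to all precoders, including those designed jointly over the entire network. It shows that they too suffer a loss comparable to the one at the cluster boundaries.

For networks laid out in $k$ dimensions we sharpen both sides and obtain
\[
\epsilon=\Theta\left(\left(\frac{\ln\ln L}{\ln L}\right)^{1/k}\right)
\]
for all large $L\le2^K$. In a cellular array the required diversity therefore stays bounded as the array grows, but the gap closes more slowly than any power of $L$. Finally, we determine which bounded-degree networks do need diversity exponential in $K$. They are the ones that contain a linear-size expander, in a sense defined below.

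\subsection{Related Work}

The closest work is \cite{LO}. We use its model and its observation that a signal space must be nearly invariant under the products of gains around cycles. That paper exploits the observation through repeated extensions and contractions of the subspace. We instead rescale the signal space and measure invariance in the Frobenius norm, which lets all the cycles of a ball contribute at once. Sun and Luo \cite{SL} bound the degrees of freedom at finite diversity when each user sends one beam.

Choi and Chung \cite{CC} studied alignment in partially connected channels, and Tresch and Guillaud \cite{TG} proposed aligning within clusters of a large multi-antenna cellular network. For a hexagonal model, Bande, El Gamal and Veeravalli \cite{BEV} note that without cooperation the only known way to approach $1/2$ per user is asymptotic alignment. Ntranos, Maddah-Ali and Caire \cite{NMC} avoid long symbol extensions by using multiple antennas and receiver cooperation. Our results quantify the cost of doing without these resources. Jafar \cite{TIM} relates alignment to the structure of the interference graph when the transmitters do not know the gains.

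Several tools are borrowed. The rescaling is an instance of the Kempf--Ness principle \cite{KN}, in a form close to Forster's \cite{For}. Passing from almost invariant subspaces to almost commuting projections follows Lubotzky and Zelmanov \cite{LZ}. Our clusters use the monomial precoders of \cite{CJ} and the random decomposition of Linial and Saks \cite{LS}. The sign patterns in Section~\ref{sec:exp} play the role of expanding abelian lifts \cite{ACKM}, and the recursive cutting there resembles Trevisan's \cite{Tre}. The law we find in dimension $k$ has the same form as the F\o lner function of the group $\mathbb Z\wr\mathbb Z^k$, computed by Erschler \cite{Ers}, although we do not use her result.

\section{Problem Formulation}

\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms of a matrix. We often use $\|\bX\|_F^2\le\|\bX\|\,\|\bX\|_1$. All projections are orthogonal, and $\bP_V$ is the projection onto $V$. A difference of two projections has operator norm at most $1$.

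Throughout, $n=TL$. An $n\times n$ matrix $\bX$ is divided into $T\times T$ blocks $\bX^{\ell m}$, where $1\le\ell,m\le L$. The map $\cE$ keeps the diagonal blocks and sets the others to zero. It is an orthogonal projection for the Frobenius inner product.

For a graph $G$, the ball $B(v,r)$ is the subgraph induced on the vertices within distance $r$ of $v$. Radii are integers. We write $|F|$ for the number of vertices of a graph $F$, and set $b_G(r)=\max_v|B(v,r)|$.

\subsection{Channel Model}

A \emph{network} is a simple undirected graph $G$ on the users $1,\dots,K$, with at least one edge. We write $i\sim j$ when $i$ and $j$ are adjacent, which means that they interfere with each other. Receiver $i$ observes
\[
\mathbf y_i=\bH_{ii}\mathbf x_i+\sum_{j\sim i}\bH_{ij}\mathbf x_j+\mathbf z_i\in\mathbb R^n,
\qquad
\bH_{ij}=\diag\big(h_{ij}^{(1)},\dots,h_{ij}^{(L)}\big)\otimes\bI_T,
\]
where $\mathbf z_i$ is white Gaussian noise. Here $L$ is the \emph{diversity} and $T$ is the coherence time. The real gains $h_{ij}^{(\ell)}$ have a joint density and are known everywhere in advance. In particular, $\bH_{ij}$ and $\bH_{ji}$ are separate variables. The model of \cite{LO} is the case of the complete graph.

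\begin{defn}[Link graph and cycle rank]
The \emph{link graph} $\Gamma(F)$ of a subgraph $F$ of $G$ has a transmitter node $i^+$ and a receiver node $i^-$ for each user $i$ of $F$. It has a \emph{link} between $j^+$ and $i^-$ for each ordered pair $(i,j)$ of users adjacent in $F$. If $F$ is connected and not bipartite, then $\Gamma(F)$ is connected, and we let
\[
N(F)=2|E(F)|-2|F|+1\ge1
\]
be its cycle rank. If $F$ is connected and bipartite, we let $N(F)=0$. Finally, $N_G(r)=\max_vN(B(v,r))$.
\end{defn}

Cycle rank cannot increase on passing to a subgraph. Hence $N(F')\le N(F)$ for connected graphs $F'\subseteq F$.

\subsection{Vector Space Strategies and Degrees of Freedom}

A vector space strategy assigns to each transmitter a $D$-dimensional subspace $V_i\subseteq\mathbb R^n$, which may depend on all the gains. It must satisfy the \emph{decoding conditions}
\begin{equation}\label{eq:dec}
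\bH_{ii}V_i\cap\sum_{j\sim i}\bH_{ij}V_j=\{0\},\qquad i=1,\dots,K.
\end{equation}
Each user then has $D/n$ degrees of freedom. Any one link forces $2D\le n$. The \emph{gap} of the strategy is $1-2D/n$, and $\epsilon^*$ denotes the least gap of any strategy for the given gains. The best total is thus $\mathrm{DoF}=\frac K2(1-\epsilon^*)$. All our statements about $\epsilon^*$ hold with probability $1$ and for every $T\ge1$.

\section{Main Results}

The first two theorems apply to every network.

\begin{thm}\label{thm:conv}
For every $r\ge1$ with $N_G(r)\ge1$,
\[
\epsilon^*\ge\frac{L^{-1/N_G(r)}}{200\,r}.
\]
\end{thm}

\begin{thm}\label{thm:ach}
For every $r\ge1$, with $N=\max\{N_G(r),1\}$,
\[
\epsilon^*\le\frac{11\ln b_G(r)}{r}+18\left(\frac{2r}{L}\right)^{1/N}.
\]
\end{thm}

When the network is itself a small ball, no cutting is needed, and Lemma~\ref{lem:cluster} below replaces Theorem~\ref{thm:ach}. For instance, the complete graph on $K\ge3$ users is a ball of radius $1$ with $N=K^2-3K+1$, and there $\frac1{200}L^{-1/N}\le\epsilon^*\le17L^{-1/N}$. Our main interest is in networks that are too large to be aligned as a whole. For these, the bounds can be read in terms of the radius
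\[
R(m)=\sup\{r\ge0:\ N_G(r)\le m\}.
\]

\begin{cor}\label{cor:radius}
There are absolute constants $C$ and $L_0$ such that the following holds. If every user lies in a triangle, $L\ge L_0$ and $R(\ln L)<\infty$, then
\[
\frac{1}{600\,\big(R(\ln L)+1\big)}\;\le\;\epsilon^*\;\le\;\frac{C\ln\ln L}{R\big(\frac{\ln L}{4\ln\ln L}\big)+1}.
\]
\end{cor}

The iterated logarithms can be determined exactly for geometric networks.

\begin{defn}[Dimension]
Let $k\ge1$. A connected network is \emph{$k$-dimensional with constant $\kappa$} if every user lies in a triangle and
\[
\kappa^{-1}\min\{r^k,K\}\le|B(v,r)|\le\kappa r^k\qquad\text{for all $v$ and all $r\ge1$.}
\]
\end{defn}

An $m\times m$ array of hexagonal cells, in which neighboring cells interfere, is $2$-dimensional with a constant independent of $m$. A line of cells in which each cell interferes with two neighbors on either side is $1$-dimensional. The definition requires no symmetry or periodicity.

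\begin{thm}\label{thm:geo}
Let $G$ be $k$-dimensional with constant $\kappa$. There are $c,C,\eta_0>0$, depending only on $k$ and $\kappa$, such that for $0<\eta\le\eta_0$ and
\[
\Lambda=\min\{K,\eta^{-k}\}\,\ln(1/\eta),
\]
we have $\epsilon^*>\eta$ if $\ln L\le c\Lambda$, and $\epsilon^*\le\eta$ if $\ln L\ge C\Lambda$. Consequently, for all sufficiently large $L\le2^K$,
\[
\epsilon^*=\Theta\left(\left(\frac{\ln\ln L}{\ln L}\right)^{1/k}\right),
\]
where the threshold on $L$ and the implied constants depend only on $k$ and $\kappa$.
\end{thm}

Next we identify the networks for which exponential diversity is unavoidable.

\begin{defn}[Expander]
A nonempty set $S$ of users is an \emph{$h$-expander} if, in the link graph of the subgraph induced on $S$, every set $A$ of at most $|S|$ nodes has at least $h|A|$ links leaving it.
\end{defn}

The expansion is required of the link graph. This excludes bipartite networks, for which time sharing is already optimal.

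\begin{thm}\label{thm:dich}
Consider networks of maximum degree at most $\Delta$.
\begin{enumerate}
\item For each $h>0$ there is $c=c(h,\Delta)>0$ such that, if $G$ contains an $h$-expander $S$ and $L\le2^{c|S|-1}$, then $\epsilon^*\ge c$.
\item Take a sequence of networks with $K\to\infty$. Suppose that for each $h>0$ the largest $h$-expander has $o(K)$ users. Then for each $\beta>0$ we have $\epsilon^*\to0$ with $L=\lceil2^{\beta K}\rceil$.
\end{enumerate}
Hence $\epsilon^*\to0$ with $L=\lceil2^{\beta K}\rceil$ for every $\beta>0$ if and only if the hypothesis of part 2 holds.
\end{thm}

On good expanders, almost all of the promised $1/2$ is lost.

\begin{thm}\label{thm:spec}
Let $G$ be $\Delta$-regular, and suppose that all adjacency eigenvalues but one have absolute value at most $\lambda<\Delta$. If $L\le2^K$, then
\[
\frac{\mathrm{DoF}}K\le\frac{2\lambda}{\Delta}+5\Delta^{-1/6}.
\]
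\end{thm}

Section~\ref{sec:lin} turns the decoding conditions into a problem about projections. Section~\ref{sec:conv} proves Theorem~\ref{thm:conv}, and Section~\ref{sec:ach} proves Theorem~\ref{thm:ach} and Corollary~\ref{cor:radius}. Theorem~\ref{thm:geo} is proved in Section~\ref{sec:geo}, and Theorems~\ref{thm:dich} and~\ref{thm:spec} in Section~\ref{sec:exp}.

\section{A Linear Algebra Problem}\label{sec:lin}

We would like to analyze a strategy on a channel of our own choosing. The obstacle is that \eqref{eq:dec} is not preserved under limits: as the gains approach special values, the desired signal may fall into the interference. In this section we replace \eqref{eq:dec} by a consequence that does survive limits.

\subsection{Generic Channels}

We say that $D$ is \emph{generically achievable} if, for all complex gains outside some algebraic hypersurface, there are $D$-dimensional subspaces of $\mathbb C^n$ that satisfy \eqref{eq:dec}.

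\begin{lem}\label{lem:gen}
If a strategy of dimension $D$ exists with positive probability, then $D$ is generically achievable.
\end{lem}

\begin{IEEEproof}
The decoding conditions are rank conditions on matrices whose entries are polynomials in the gains and in bases of the $V_i$. By Chevalley's theorem, the projection of a constructible set is constructible \cite{Har}. Hence the complex gains that admit a solution form a constructible set. Such a set either lies in a hypersurface or contains the complement of one. The real points of a hypersurface have measure zero, and a real solution is also a complex solution. So the second alternative holds.
\end{IEEEproof}

It therefore suffices to prove each converse for a generically achievable $D$. We fix such a $D$ and write $\epsilon=1-2D/n$.

On a vertex-transitive network, such as a hexagonal array with wrap-around, unequal dimensions $D_1,\dots,D_K$ do not help. The proof of Lemma~\ref{lem:gen} applies to them as well, and so their image under any automorphism of $G$ is generically achievable. The direct sum over all automorphisms has equal dimensions, the same $L$, a larger $T$ and the same total degrees of freedom. Since our converses hold for every $T$, they bound this total too.

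\subsection{Balancing the Signal Spaces}

An invertible block diagonal matrix $\bg$ commutes with every $\bH_{ij}$, so it maps strategies to strategies. We use this freedom to spread signal and interference evenly over the coherence periods.

\begin{lem}[Balancing]\label{lem:bal}
Let $S$ be a nonempty set of users. Suppose that for each $i\in S$ the matrix $\bH_{ii}$ is invertible and $\mathbb C^n=\bH_{ii}V_i\oplus W_i$. Then for every $\delta>0$ there is an invertible block diagonal $\bg$ with
\[
\Big\|\sum_{i\in S}\cE\big(\bP_{\bg V_i}+\bP_{\bg W_i}-\bI\big)\Big\|_F\le\delta.
\]
\end{lem}

\begin{IEEEproof}
Let $\bV_i$ and $\bW_i$ be basis matrices of $V_i$ and $W_i$, and write $\vol(\bA)=\det(\bA^*\bA)^{1/2}$. Define
\[
f(\bg)=\sum_{i\in S}\Big(\ln\vol(\bg\bV_i)+\ln\vol(\bg\bW_i)-\ln|\det\bg|\Big).
\]
Since $\bg$ commutes with $\bH_{ii}$, the Hadamard--Fischer inequality gives
\[
|\det\bg|\,\big|\det[\bH_{ii}\bV_i,\ \bW_i]\big|
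\le\vol(\bH_{ii}\bg\bV_i)\vol(\bg\bW_i)
\le\|\bH_{ii}\|^{\dim V_i}\vol(\bg\bV_i)\vol(\bg\bW_i).
\]
The second determinant on the left is a nonzero constant. Thus $f$ is bounded below. Choose $\bg$ with $f(\bg)\le\inf f+\delta^2/(4|S|)$.

Let $\bX$ be the negative of the sum in the statement. It is Hermitian and block diagonal. For a matrix $\bA$ of full column rank, let $\bP(s)$ be the projection onto the column space of $e^{s\bX}\bA$. Differentiation gives
\[
\frac{d}{ds}\ln\vol(e^{s\bX}\bA)=\tr\big(\bX\bP(s)\big),\qquad
\frac{d}{ds}\tr\big(\bX\bP(s)\big)=2\big\|(\bI-\bP(s))\bX\bP(s)\big\|_F^2\le\|\bX\|_F^2.
\]
So $\phi(s)=f(e^{s\bX}\bg)$ satisfies $\phi'(0)=-\|\bX\|_F^2$ and $\phi''\le2|S|\,\|\bX\|_F^2$. At $s=1/(2|S|)$ we obtain $\phi(s)\le f(\bg)-\|\bX\|_F^2/(4|S|)$. The choice of $\bg$ forces $\|\bX\|_F\le\delta$.
\end{IEEEproof}

\subsection{Test Channels}

A \emph{test channel} is an arbitrary assignment of complex gains $h_{ij}^{(\ell)}$ to the links of $\Gamma(G)$. It need not be generic.

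\begin{lem}[Projection requirement for decoding]\label{lem:test}
For every test channel and every nonempty set $S$ of users, there are projections $\bP_u$ on $\mathbb C^n$, one for each node $u$ of $\Gamma(G)$, such that $\bP_{j^+}$ has rank $D$, $\bP_{i^-}$ has rank $n-D$, and
\begin{align}
(\bI-\bP_{i^-})\,\bH_{ij}\,\bP_{j^+}&=0\qquad\text{whenever }i\sim j,\label{eq:align}\\
\sum_{i\in S}\cE\big(\bP_{i^+}+\bP_{i^-}-\bI\big)&=0.\label{eq:balance}
\end{align}
\end{lem}

\begin{IEEEproof}
Take a sequence of complex channels outside the exceptional hypersurface, with nonzero direct gains, whose cross gains converge to the test channel. For each of them take subspaces $V_i$ that satisfy \eqref{eq:dec}. Extend the interference space at receiver $i$ to a complement $W_i$ of $\bH_{ii}V_i$. Apply Lemma~\ref{lem:bal} with $\delta\to0$ along the sequence, and put $\bP_{j^+}=\bP_{\bg V_j}$ and $\bP_{i^-}=\bP_{\bg W_i}$. Since $\bH_{ij}\bg V_j\subseteq\bg W_i$, these projections satisfy \eqref{eq:align} for their own channel. The projections of a given rank form a compact set, so a subsequence converges. Its limit satisfies both equations for the test channel.
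\end{IEEEproof}

The direct gains no longer appear, and \eqref{eq:balance} is all that remains of decodability. Each converse will exhibit a test channel for which \eqref{eq:align} and \eqref{eq:balance} are incompatible when $\epsilon$ is small.

\subsection{Consequences for a Single Projection}

If $\bH_{ij}$ is unitary, then by \eqref{eq:align}
\begin{equation}\label{eq:step}
\bP_{i^-}-\bH_{ij}\bP_{j^+}\bH_{ij}^*\ \text{ is a projection of rank } n-2D=\epsilon n.
\end{equation}
Call a link a \emph{unit link} if $\bH_{ij}=\bI$. If $u$ and $w$ are joined by a walk of at most $t$ unit links, the triangle inequality gives
\begin{equation}\label{eq:walk}
\|\bP_u-\bP_w\|_F^2\le\|\bP_u-\bP_w\|_1\le t\epsilon n.
\end{equation}

The next two lemmas take the place of the sparsity and width requirements of \cite{LO}.

\begin{lem}[Spreading]\label{lem:spread}
Let $S=\{v\}$ and $\bP=\bP_{v^+}$. If $v^+$ and $v^-$ are joined by at most $t$ unit links, then
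\[
\sum_{\ell\ne m}\|\bP^{\ell m}\|_F^2\ge\frac{(1-t\epsilon)\,n}{4}.
\]
\end{lem}

\begin{IEEEproof}
The matrix $2\bP-\bI$ is unitary, so its squared Frobenius norm is $n$. By \eqref{eq:balance}, its block diagonal part is $\cE(\bP_{v^+}-\bP_{v^-})$. By \eqref{eq:walk}, this part has squared norm at most $t\epsilon n$. The remaining blocks are $2\bP^{\ell m}$.
\end{IEEEproof}

\begin{lem}[Almost commuting]\label{lem:comm}
Let $\bT=\diag(z(1),\dots,z(L))\otimes\bI_T$ with all $|z(\ell)|\le1$. If $\bP,\bP',\bP''$ are projections and $(\bI-\bP'')\bT\bP'=0$, then
\[
\sum_{\ell,m}|z(\ell)-z(m)|^2\,\|\bP^{\ell m}\|_F^2\le2\big(\|\bP'-\bP\|_1+\|\bP''-\bP\|_1\big).
\]
\end{lem}

\begin{IEEEproof}
The matrix
\[
(\bI-\bP)\bT\bP=(\bP''-\bP)\bT\bP+(\bI-\bP'')\bT(\bP-\bP')
\]
has operator norm at most $1$. Its squared Frobenius norm is therefore at most its trace norm, which is at most $\|\bP'-\bP\|_1+\|\bP''-\bP\|_1$. Since $\bT$ is normal, $\|\bT\bP\|_F^2=\|\bP\bT\|_F^2$. Subtracting $\|\bP\bT\bP\|_F^2$ from both sides shows that $\bP\bT(\bI-\bP)$ has the same Frobenius norm as $(\bI-\bP)\bT\bP$. These two matrices are orthogonal, and their difference is the commutator of $\bT$ and $\bP$. The left side of the lemma is $\|\bT\bP-\bP\bT\|_F^2$.
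\end{IEEEproof}

\section{Lower Bound on Channel Diversity}\label{sec:conv}

\subsection{Proof Intuition}

A signal space changes by only $\epsilon n$ dimensions across a link. Within a ball of radius well below $1/\epsilon$, all the signal spaces are thus close to a single one, with projection $\bP$. Each cycle in the ball supplies a diagonal matrix that nearly commutes with $\bP$. So $\bP$ can couple two coherence periods only if the gains around the cycles are nearly the same in both. If the ball has many more than $\log L$ cycles, we can choose the $L$ vectors of cycle gains to be far apart, like the words of a code. Then $\bP$ is nearly block diagonal, which Lemma~\ref{lem:spread} forbids.

\subsection{Proof of Theorem~\ref{thm:conv}}

Let $B=B(v,r)$ be a ball with $N(B)=N_G(r)=N\ge1$. Suppose that $\epsilon<L^{-1/N}/(200r)$.

Since $B$ is not bipartite, one of its edges joins two users at the same distance from $v$. This gives an odd closed walk through $v$ of length at most $2r+1\le3r$. It lifts to a walk from $v^+$ to $v^-$ in $\Gamma(B)$. Every node of $\Gamma(B)$ is within distance $r$ of $v^+$ or of $v^-$. A breadth-first spanning tree of $\Gamma(B)$ rooted at $v^+$ therefore has depth at most $4r$, and it reaches $v^-$ within $3r$ steps. Exactly $N$ links of $\Gamma(B)$ lie outside the tree. Number them $a=1,\dots,N$.

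Put $\rho=L^{-1/N}/e$. A Euclidean ball of radius $\sqrt{\rho N}$ in $\mathbb C^N$ has volume
\[
\frac{(\pi\rho N)^N}{N!}\le(\pi e\rho)^N=\frac{\pi^N}L,
\]
while the unit polydisc has volume $\pi^N$. Choosing points greedily, we find $z(1),\dots,z(L)$ in the polydisc with
\begin{equation}\label{eq:code}
\sum_{a=1}^N|z_a(\ell)-z_a(m)|^2\ge\rho N\qquad\text{for }\ell\ne m.
\end{equation}
In the test channel, give link $a$ the gain $z_a(\ell)$ in period $\ell$, and make every other link a unit link. Apply Lemma~\ref{lem:test} with $S=\{v\}$, and let $\bP=\bP_{v^+}$.

By \eqref{eq:walk}, $\|\bP_u-\bP\|_1\le4r\epsilon n$ for every node $u$ of $\Gamma(B)$. Lemma~\ref{lem:comm}, applied to \eqref{eq:align} for link $a$, gives
\[
\sum_{\ell,m}|z_a(\ell)-z_a(m)|^2\,\|\bP^{\ell m}\|_F^2\le16r\epsilon n.
\]
Summing over $a$ and using \eqref{eq:code} and Lemma~\ref{lem:spread}, we get
\[
\rho N\,\frac{(1-3r\epsilon)\,n}4\le16Nr\epsilon n.
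\]
Since $3r\epsilon<0.015$, it follows that $\epsilon\ge0.985\,L^{-1/N}/(64er)>L^{-1/N}/(200r)$. This contradiction proves the theorem.\hfill\IEEEQED

\section{Upper Bound on Channel Diversity}\label{sec:ach}

We take $T=1$ in this section. A strategy for $T=1$ can be repeated $T$ times with the same gap.

\subsection{Alignment within a Cluster}

The first lemma is the scheme of \cite{CJ}, with monomials of bounded total degree.

\begin{lem}\label{lem:cluster}
Let $F$ be connected and let $N\ge\max\{N(F),1\}$. Suppose that only the users of $F$ transmit during $M$ coherence periods. Then, with probability $1$, each of them can send at least $(1-17M^{-1/N})M/2$ streams.
\end{lem}

\begin{IEEEproof}
If $F$ is bipartite, its two sides take turns, and each user sends $\lfloor M/2\rfloor$ streams. Otherwise we may assume that $N=N(F)$ and $M>17^N$.

In each period, rescale the inputs and outputs so that the links of a spanning tree of $\Gamma(F)$ have gain $1$. Let $z_1,\dots,z_N$ be the other cross gains after rescaling, and let $w_i$ be the direct gains. Each of them is an original gain times a monomial, with integer exponents, in the original tree gains. Their values over the $M$ periods thus have a joint density.

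Regard a monomial in these gains as the vector of its $M$ values. Let every user transmit on the span $V$ of the monomials $z^\alpha$ with $|\alpha|\le d$. There are $a_d=\binom{N+d}N$ of them. All interference lies in the span of the monomials $z^\beta$ with $|\beta|\le d+1$, and the desired space at receiver $i$ is $w_iV$. The monomials $w_iz^\alpha$ and $z^\beta$ are distinct, so they are linearly independent as functions. If $a_d+a_{d+1}\le M$, their evaluation matrix has full column rank for some choice of $M$ points, and hence for almost every choice. In that case each user decodes $a_d$ streams.

Take the largest such $d$. It exists because $a_0+a_1=N+2\le M$. Then
\[
M<2a_{d+2}\le2\left(\frac{e(N+d+2)}{N}\right)^N,
\qquad\text{so}\qquad
\frac N{N+d+2}\le2eM^{-1/N}.
\]
Consequently
\[
\frac{2a_d}M\ge\frac{a_d}{a_{d+2}}
=\Big(1-\frac N{N+d+1}\Big)\Big(1-\frac N{N+d+2}\Big)
\ge1-\frac{3N}{N+d+2}\ge1-17M^{-1/N}.
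\]
\end{IEEEproof}

A \emph{schedule} is a set of active users. Its \emph{clusters} are the connected components of the subgraph that it induces. Different clusters do not interfere with each other.

\begin{lem}[Time sharing]\label{lem:share}
Let $N\ge1$. Suppose there are $r$ schedules such that each user is inactive in at most $\theta r$ of them, and every cluster $F$ has $N(F)\le N$. Then
\[
\epsilon^*\le\theta+18(2r/L)^{1/N}.
\]
\end{lem}

\begin{IEEEproof}
We may assume that the right side is less than $1$, so that $L>2r$. Give each schedule $M=\lfloor L/r\rfloor\ge L/(2r)$ periods, and apply Lemma~\ref{lem:cluster} to each cluster. Every user obtains at least
\[
(1-\theta)\Big(1-\frac rL\Big)\Big(1-17(2r/L)^{1/N}\Big)\frac L2
\]
streams, and surplus streams can be dropped to make the dimensions equal. It remains to note that $r/L\le(2r/L)^{1/N}$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:ach}}

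Write $b=b_G(r)\ge2$. A cluster contained in a ball of radius $r$ has $N(F)\le N_G(r)$. By Lemma~\ref{lem:share}, it suffices to find $r$ schedules with such clusters in which each user is inactive at most $11\ln b$ times. If $b\le r$, every ball of radius $r$ is a whole component of $G$, and all users can always be active. If $11\ln b\ge r$, there is nothing to prove. In the remaining case, put
\[
p=\frac{\ln(br)}r\le\frac{2\ln b}r<1.
\]

We draw one schedule as in \cite{LS}. Each user $u$ independently picks a radius $\rho_u\in\{0,\dots,r\}$ with $\Pr(\rho_u\ge t)=(1-p)^t$ for $0\le t\le r$. The \emph{leader} of $v$ is the lowest-numbered $u$ with $\dist(u,v)\le\rho_u$. User $v$ is active if this inequality is strict for its leader. The leader of an active user also reaches all the neighbors of that user. Adjacent active users therefore have the same leader, and each cluster lies in a ball of radius $r$.

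If $\dist(u,v)<r$, then conditioned on $u$ being its leader, $v$ is inactive with probability $p$. The probability that the leader is at distance exactly $r$ is at most $b(1-p)^r\le1/r$. So $v$ is inactive with probability at most $p+1/r\le4\ln b/r$.

Draw $r$ schedules independently, and let $X_v$ count those in which $v$ is inactive. Then
\[
\mathbb E\,e^{X_v}\le e^{(e-1)\cdot4\ln b}\le b^7,
\qquad\text{so}\qquad
\Pr(X_v>11\ln b)\le b^{-4}.
\]
This event depends only on the radii picked in $B(v,r)$. It thus shares random variables with at most $b^2-1$ other such events. The Lov\'asz local lemma \cite{AS} states that events of probability at most $q$, each mutually independent of all but $d$ of the others, can all be avoided if $eq(d+1)\le1$. Here $eq(d+1)\le e/b^2<1$, so the required schedules exist.\hfill\IEEEQED

\subsection{Proof of Corollary~\ref{cor:radius}}

For the lower bound, apply Theorem~\ref{thm:conv} with $r=R(\ln L)+1$. Then $L^{-1/N_G(r)}>1/e$, and $200e<600$.

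For the upper bound, put $m=\ln L/(4\ln\ln L)$. The claim is trivial if $R(m)\le1$, so let $r=R(m)-1\ge1$. Fix $v$, and choose triangles one at a time, each through a user of $B(v,r)$ that the earlier triangles missed. This yields at least $|B(v,r)|/3$ triangles in $B(v,r+1)$. Each has an edge that the earlier ones lack, so they lift to independent $6$-cycles of the link graph. Hence $b_G(r)\le3N_G(r+1)\le3m$.

Since $R(m)$ is finite, some ball is still growing at radius $r$. Therefore $r\le b_G(r)\le3m\le\ln L$. For large $L$ this gives
\[
(2r/L)^{1/m}\le L^{-1/(2m)}=(\ln L)^{-2}\le1/r.
\]
Theorem~\ref{thm:ach} now yields $\epsilon^*\le(11\ln\ln L+18)/r$, and $r\ge(R(m)+1)/3$.\hfill\IEEEQED

\section{A Tight Scaling Law for Cellular Networks}\label{sec:geo}

In this section we prove Theorem~\ref{thm:geo}. Constants may depend on $k$ and $\kappa$. All degrees are less than $\kappa$, since $|B(v,1)|\le\kappa$.

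\subsection{Converse}

Theorem~\ref{thm:conv} alone would miss the factor $\ln(1/\eta)$. To recover it, we use short cycles. The projection located at a triangle distinguishes the gains around that triangle at a resolution that improves as $\eta\to0$. We first extract this information at the triangle, and only then carry it to the center of the ball.

Suppose that $\epsilon\le\eta\le\eta_0$. Put
\[
r=\Big\lfloor\frac1{832\eta}\Big\rfloor,\qquad q=\Big\lfloor\frac1{8\sqrt\eta}\Big\rfloor,
\]
where $\eta_0$ is small enough that $r\ge1$ and $q\ge16$. Fix a user $v$. Starting with a triangle through $v$, choose a maximal family of vertex-disjoint triangles that meet $B(v,r)$. Let $M$ be their number. By maximality, every user of $B(v,r)$ is within distance $1$ of one of them. Hence
\begin{equation}\label{eq:M}
M\ge\frac{|B(v,r)|}{3\kappa}\ge\frac{\min\{r^k,K\}}{3\kappa^2}.
\end{equation}
We claim that
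\begin{equation}\label{eq:claim}
L>(q/4)^{M/2}.
\end{equation}
Together with \eqref{eq:M}, this gives $\ln L>c\Lambda$, which is the converse.

Suppose that \eqref{eq:claim} fails. Consider words of length $M$ whose letters are $q$-th roots of unity. At most $2^Mq^{M/2}$ words differ from a given word in fewer than $M/2$ positions. We can thus greedily choose $L$ words $z(1),\dots,z(L)$, any two of which differ in at least $M/2$ positions. Pick one link in the $a$-th triangle, and give it the gain $z_a(\ell)$ in period $\ell$. Make all other links unit links. Apply Lemma~\ref{lem:test} with $S=\{v\}$, and let $\bP=\bP_{v^+}$.

Each chosen triangle lifts to a $6$-cycle that contains exactly one of the picked links. Every picked link can therefore be bypassed by five unit links, and $v^+$ is joined to $v^-$ by three unit links. The users of the triangles are within distance $r+1$ of $v$. So each of their nodes is joined to $v^+$ by at most $5(r+1)+3\le13r$ unit links.

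Let $\bQ_a$ be the projection at the transmitter of the $a$-th picked link. By \eqref{eq:walk}, the projection at the receiver of that link is within $5\eta n$ of $\bQ_a$ in trace norm. Lemma~\ref{lem:comm} gives
\[
\sum_{\ell,m}|z_a(\ell)-z_a(m)|^2\,\|\bQ_a^{\ell m}\|_F^2\le10\eta n.
\]
Let $\cF_a$ be the map that keeps the blocks $(\ell,m)$ with $z_a(\ell)\ne z_a(m)$ and sets the others to zero. Distinct $q$-th roots of unity differ by at least $4/q$, so $\|\cF_a\bQ_a\|_F^2\le q^2\eta n$. Using \eqref{eq:walk} again,
\[
\|\cF_a\bP\|_F^2\le2\|\cF_a\bQ_a\|_F^2+2\|\bP-\bQ_a\|_F^2\le(2q^2+26r)\,\eta n\le\frac n{16}.
\]
On the other hand, each off-diagonal block is kept by at least half of the maps $\cF_a$. By Lemma~\ref{lem:spread},
\[
\frac1M\sum_{a=1}^M\|\cF_a\bP\|_F^2\ge\frac{(1-3\eta)\,n}8>\frac n{16}.
\]
This contradiction proves \eqref{eq:claim}.

\subsection{Achievability}

Put $r=\lceil2\kappa^24^k/\eta\rceil$. Choose a maximal set of \emph{centers} with pairwise distances greater than $2r$. The balls of radius $r$ around the centers are disjoint. Hence the number of centers within distance $3r$ of any user $v$ is at most
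\[
\frac{|B(v,4r)|}{\kappa^{-1}\min\{r^k,K\}}\le\kappa^24^k.
\]
For each $t\in\{2r+1,\dots,3r\}$, form a schedule by silencing the users at distance exactly $t$ from some center. Each user is inactive in at most $\kappa^24^k\le\eta r/2$ of these $r$ schedules.

Every user is within distance $2r$ of a center $u$, and its cluster cannot cross the silent users at distance $t$ from $u$. So every cluster $F$ lies in a ball of radius $3r$, and
\[
N(F)\le\kappa|F|\le N:=\kappa\min\{K,\kappa(3r)^k\}.
\]
By Lemma~\ref{lem:share}, $\epsilon^*\le\eta$ as soon as $L\ge2r(36/\eta)^N$. The logarithm of this threshold is at most $C\Lambda$.

For the last assertion of the theorem, fix $A>0$ and take $\eta=A(\ln\ln L/\ln L)^{1/k}$. If $L\le2^K$ is large, then $\eta^{-k}\le K$ and $\Lambda=(A^{-k}/k+o(1))\ln L$. A small constant $A$ gives $\epsilon^*>\eta$, and a large constant $A$ gives $\epsilon^*\le\eta$.\hfill\IEEEQED

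\section{When Exponential Diversity is Necessary}\label{sec:exp}

A ball of radius $1/\epsilon$ sees only a bounded part of a bounded-degree network. To obtain bounds that grow with $K$, we balance many users at once, and we compare their projections through a spectral gap.

\subsection{Proof of Theorem~\ref{thm:dich}, Part 1}

Let $\Gamma$ be the link graph on $S$, and let $s=|S|$. It is connected, with $2s$ nodes and at most $\Delta s$ links. The discrete Cheeger inequality \cite{Moh} states that for every real function $y$ on the nodes, with mean $\bar y$,
\begin{equation}\label{eq:cheeger}
\sum_{\text{links }uw}(y_u-y_w)^2\ge\gamma\sum_u(y_u-\bar y)^2,\qquad\gamma=\frac{h^2}{2\Delta}.
\end{equation}

\emph{Step 1: the test channel.} A spanning tree of $\Gamma$ has a node whose removal leaves components with at most $s$ nodes each. The largest of them has at least $s/\Delta$ nodes, and only one tree link leaves it. By expansion, the cycle rank $N$ of $\Gamma$ is at least $hs/\Delta-1$.

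Consider patterns $\tau$ of signs on the links. Call $\tau$ \emph{trivial} if $\tau_{uw}=\sigma_u\sigma_w$ for some signs $\sigma$ on the nodes. The trivial patterns form a subgroup of index $2^N$. Choose $\delta\in(0,1)$ with $(e\Delta/\delta)^\delta\le2^{h/(2\Delta)}$. Call $\tau$ \emph{frustrated} if it differs from every trivial pattern on more than $\delta s$ links. The fraction of patterns that are not frustrated is at most
\[
2^{-N}(e\Delta/\delta)^{\delta s}\le2^{1-hs/(2\Delta)}.
\]
If $L\le2^{hs/(2\Delta)-1}$, we can therefore greedily choose patterns $\tau^1,\dots,\tau^L$ such that $\tau^\ell\tau^m$ is frustrated whenever $\ell\ne m$. Use $\tau^\ell$ as the gains on $\Gamma$ in period $\ell$, and make the links outside $\Gamma$ unit links.

\emph{Step 2: a signed spectral gap.} Let $\tau$ be frustrated, let $x$ be a real function on the nodes, and put $\Phi=\sum_{uw}(x_u-\tau_{uw}x_w)^2$. Write $x_u=\sigma_uy_u$ with $y_u\ge0$ and $\sigma_u=\pm1$. Since $|y_u-y_w|\le|x_u-\tau_{uw}x_w|$, inequality \eqref{eq:cheeger} gives $\sum_u(y_u-\bar y)^2\le\Phi/\gamma$. More than $\delta s$ links have $\tau_{uw}\ne\sigma_u\sigma_w$. On each of them $|x_u-\tau_{uw}x_w|=y_u+y_w\ge y_u$, so
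\[
\bar y^2\le2(x_u-\tau_{uw}x_w)^2+2(y_u-\bar y)^2.
\]
Summing over these links gives $\delta s\,\bar y^2\le2\Phi+2\Delta\Phi/\gamma$. Therefore
\begin{equation}\label{eq:signed}
\sum_ux_u^2=2s\bar y^2+\sum_u(y_u-\bar y)^2\le\frac{\Phi}{\gamma'},
\qquad\text{where }\ \frac1{\gamma'}=\frac4\delta\Big(1+\frac\Delta\gamma\Big)+\frac1\gamma.
\end{equation}

\emph{Step 3: the projections.} Apply Lemma~\ref{lem:test} with the set $S$, and let $\bR_u=2\bP_u-\bI$. Then $\|\bR_u\|_F^2=n$. By \eqref{eq:step},
\[
\sum_{\ell,m}\ \sum_{\text{links }uw}\big\|\bR_u^{\ell m}-\tau^\ell_{uw}\tau^m_{uw}\bR_w^{\ell m}\big\|_F^2\le4\epsilon n\,\Delta s.
\]
We bound the left side from below by treating the real and imaginary parts of each matrix entry separately. For $\ell\ne m$ we use \eqref{eq:signed}. For $\ell=m$ the signs cancel, and $\sum_u\bR_u^{\ell\ell}=0$ by \eqref{eq:balance}, so we use \eqref{eq:cheeger}. Since $\gamma'\le\gamma$, the left side is at least $\gamma'\sum_u\|\bR_u\|_F^2=2\gamma'sn$. Thus $\epsilon\ge\gamma'/(2\Delta)$, and we can take $c=\min\{h,\gamma'\}/(2\Delta)$.\hfill\IEEEQED

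\subsection{Proof of Theorem~\ref{thm:dich}, Part 2}

Fix an integer $r\ge1$ and $\delta\in(0,1)$. Choose $h>0$ so small that
\[
h\,\big(6+4\log_2(1/\delta)\big)(\Delta+1)^r\le\delta.
\]
For large $K$, no $h$-expander has more than $\delta K$ users.

We first find a small set $Z$ of users whose removal leaves only components that are bipartite or small. Start with one piece that contains all users. While some piece $S$ has more than $\delta K$ users, take a set $A$ of nodes of its link graph with $|A|\le|S|$ and with fewer than $h|A|$ links leaving. For $t=0,1,2$, let $S_t$ be the set of users of $S$ that have exactly $t$ nodes in $A$. Move to $Z$ the two users of each link that leaves $A$.

If $i\sim j$ both remain, then $i^+\in A$ exactly when $j^-\in A$, and $i^-\in A$ exactly when $j^+\in A$. So no edges are left between different sets $S_t$. Moreover, what remains of $S_1$ is bipartite, with sides given by which node of a user lies in $A$. Set this part aside, and replace $S$ by the remains of $S_0$ and of $S_2$. Both are smaller than $S$, so the process ends.

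Each step adds at most $2h|A|=2h|S_1|+4h|S_2|$ users to $Z$. A user belongs to $S_1$ in at most one step. Since $|S_2|\le|S|/2$, it belongs to $S_2$ in at most $1+\log_2(1/\delta)$ steps. Hence $|Z|\le hK(6+4\log_2(1/\delta))$, and at most $\delta K$ users are within distance $r$ of $Z$.

For $t=0,\dots,r-1$, form a schedule by silencing the users at distance exactly $t$ from $Z$. Each user is inactive at most once. A cluster either lies within distance $t$ of $Z$ or avoids $Z$. In both cases it is bipartite or has at most $\delta K$ users, so $N(F)\le\Delta\delta K$. With $L=\lceil2^{\beta K}\rceil$, Lemma~\ref{lem:share} gives
\[
\limsup_{K\to\infty}\epsilon^*\le\frac1r+18\cdot2^{-\beta/(\Delta\delta)}.
\]
Let $r\to\infty$ and $\delta\to0$.

Conversely, suppose that the hypothesis of part 2 fails. Then for some $h,\delta>0$, infinitely many of the networks contain an $h$-expander with at least $\delta K$ users. By part 1, $\epsilon^*$ does not tend to $0$ when $\beta<c\delta$.\hfill\IEEEQED

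\subsection{Proof of Theorem~\ref{thm:spec}}

Let $\bA$ be the adjacency matrix. Then $\bA=\frac\Delta K\mathbf J+\bA_0$, where $\mathbf J$ is the all-ones matrix and $\|\bA_0\|\le\lambda$. Choose the gains of the test channel to be independent uniform signs. For $\ell\ne m$, let $\bA_{\ell m}$ be the matrix with entries $h_{ij}^{(\ell)}h_{ij}^{(m)}$ for $i\sim j$ and zeros elsewhere. Its $\Delta K$ nonzero entries are independent uniform signs. By Hoeffding's inequality, for fixed $x,y\in\{\pm1\}^K$,
\[
\Pr\big(x^{\mathsf T}\bA_{\ell m}y>3K\sqrt\Delta\big)\le e^{-9K/2}.
\]
There are at most $16^K$ choices of $(x,y,\ell,m)$, and $16<e^{9/2}$. We can thus fix the signs so that none of these events occurs. By bilinearity, $|x^{\mathsf T}\bA_{\ell m}y|\le3K\sqrt\Delta$ for all $x,y\in[-1,1]^K$.

Now let $x,y$ be real unit vectors. Write $x=x'+x''$, where $x'$ holds the entries larger than $\Delta^{1/6}/\sqrt K$ in absolute value, and split $y$ in the same way. Then $\sum_i|x'_i|\le\sqrt K\Delta^{-1/6}$. Taking absolute values entrywise,
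\[
|x'^{\mathsf T}\bA_{\ell m}y|\le|x'|^{\mathsf T}\bA\,|y|\le\Delta^{5/6}+\lambda.
\]
The same bound holds for $|x''^{\mathsf T}\bA_{\ell m}y'|$. Our choice of signs gives $|x''^{\mathsf T}\bA_{\ell m}y''|\le3\Delta^{5/6}$. Therefore
\[
\|\bA_{\ell m}\|\le\mu:=2\lambda+5\Delta^{5/6}.
\]

Apply Lemma~\ref{lem:test} with $S$ equal to the set of all users, and put $\bQ_i=\bI-\bP_{i^-}$. By \eqref{eq:balance}, the matrices $\sum_i\cE\bQ_i$ and $\sum_j\cE\bP_{j^+}$ are equal. Call this matrix $\mathbf Y$. It has trace $KD$. By \eqref{eq:align},
\[
0=\sum_i\sum_{j\sim i}\tr\big(\bQ_i\bH_{ij}\bP_{j^+}\bH_{ij}\big)
=\sum_{\ell,m}\sum_i\sum_{j\sim i}h_{ij}^{(\ell)}h_{ij}^{(m)}\big\langle\bQ_i^{\ell m},\bP_{j^+}^{\ell m}\big\rangle .
\]
The coefficient matrix is $\bA_{\ell m}$ for $\ell\ne m$, and it is $\frac\Delta K\mathbf J+\bA_0$ for $\ell=m$. The terms with $\mathbf J$ add up to $\frac\Delta K\|\mathbf Y\|_F^2\ge\Delta KD^2/n$. By the Cauchy--Schwarz inequality, the sum of all the other terms has absolute value at most
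\[
\mu\Big(\sum_i\|\bQ_i\|_F^2\Big)^{1/2}\Big(\sum_j\|\bP_{j^+}\|_F^2\Big)^{1/2}=\mu KD.
\]
Hence $D/n\le\mu/\Delta$.\hfill\IEEEQED

\section{Conclusion}

We have related the channel diversity needed for vector space interference alignment to the geometry of the interference graph. With $L$ channel states, a strategy can coordinate about $\log L$ independent cycles. In a $k$-dimensional network, aligning within clusters is optimal up to a constant factor in the gap for $L\le2^K$, and that gap is of order $(\ln\ln L/\ln L)^{1/k}$. Among bounded-degree networks, linear-size expanders are the only reason for needing diversity exponential in $K$.

Some questions remain open. For general graphs, the two sides of \eqref{eq:intro} differ by logarithmic factors. In particular, we do not know whether a family of networks can approach $1/2$ with diversity independent of $K$ although it cannot be cut into clusters of bounded size. We have not determined the degrees of freedom of dense networks when they are far below $1/2$ per user. Finally, our converses concern vector space strategies, and we do not know whether a similar law holds for general codes at finite SNR.

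\end{document}
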